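\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\iso}{\cong}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\out}{\mathsf{out}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gradings and balanced filtrations for modular tilting modules}
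\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of rank at least two, in characteristic $p$ at least the Coxeter number. We show that a grading of the principal block of $G$ is determined by a single integer, so that the grading underlying the $p$-canonical basis is essentially the only one. We then show that no grading is positive. For $p\geq 5$ and outside types $B_2$ and $G_2$, no choice of filtrations on the Weyl modules makes the regular tilting modules balanced. Finally, for $\SL_3$ and $p\geq5$ we construct symmetric semisimple filtrations of a different kind. They show that the largest Loewy length of a tilting module of height at most $n$ has order exactly $n^{\log_p 2}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p\geq h$, where $h$ is the Coxeter number. Let $\cC$ be its principal block. We ask how much of the layered structure of quantum tilting modules survives for the tilting modules $T(\lambda)$ of $G$.

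For quantum groups, Andersen and Kaneda proved that the regular projective tilting modules are rigid, and that Loewy lengths are bounded in terms of the root system \cite{AK}. Hazi showed that every regular tilting module has a \emph{balanced semisimple filtration} \cite{Hazi}. This is a self-dual filtration with semisimple layers which induces, on each Weyl factor, a shift of a fixed filtration of that Weyl module. Tilting characters can then be found by stacking filtered Weyl modules until the result is symmetric, and Hazi proposed looking for a modular character formula along these lines.

The natural source of such filtrations is a positive grading. For $\mathrm{GL}_2$, Miemietz and Turner constructed positive gradings in all weights, by an iteration with one step for each $p$-adic digit \cite{MT}. For general $G$ and $p>h$ one grading of $\cC$ is known \cite{AR,RW,BR}. Its graded tilting multiplicities are the antispherical $p$-Kazhdan--Lusztig polynomials, and it is not positive. One might hope for further gradings, perhaps one for each ``generation'' in the sense of Lusztig and Williamson \cite{LW}, which could be combined into a positive one. Our main theorem says that there are none.

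\begin{mainthm}\label{A}
Suppose $G$ has rank at least two. Every grading $\chi$ of $\cC$ has an integer invariant $\kappa(\chi)$, and if $a\kappa(\chi)=b\kappa(\chi')$ for integers $a,b$, then the rescaled gradings $a\chi$ and $b\chi'$ are equivalent. No grading of $\cC$ is positive.
\end{mainthm}

Equivalence is defined in Section~\ref{sec:gradings}. For $p>h$ it follows that any nontrivial grading of $\cC$ computes the $p$-Kazhdan--Lusztig polynomials, up to shifts and rescaling of the variable. Uniqueness is classical among Koszul gradings \cite[\S2.5]{BGS}, but here nothing is assumed about the grading. It also follows that in odd characteristic the Schur algebras $S(m,d)$ with $m\geq3$ and $d$ large have no positive grading, unlike the algebras $S(2,d)$.

Filtrations are much more flexible than gradings, but they do not help.

\begin{mainthm}\label{B}
Suppose $p\geq5$ and $G$ is not of type $A_1$, $B_2$ or $G_2$. There is no choice of semisimple filtrations on the Weyl modules of $\cC$ for which all tilting modules of $\cC$ have balanced semisimple filtrations.
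\end{mainthm}

The obstruction is already visible in characters. It applies equally to the Jantzen filtration, whose layers need not be semisimple. Something does survive if we give up compatibility with Weyl filtrations. Write $G_r$ for the $r$th Frobenius kernel and $\St_r$ for its Steinberg module.

\begin{mainthm}\label{C}
Let $G=\SL_3$, with natural module $V$, and let $p\geq5$. Every projective $G_r$-module has a functorial semisimple filtration which is symmetric about its middle layer and has fewer than $12\cdot2^r$ layers. For the tilting module $V\otimes\St_r$ this is a Loewy series, and it has exactly $2^{r+2}-3$ layers.
\end{mainthm}

For example, $P=V\otimes\St_1$ has five layers
\begin{equation}\label{eq:P}
P^{\pm2}=L_0,\qquad P^{\pm1}=L_1\otimes V^{*[1]},\qquad P^0=L_0\oplus (L_2\otimes V^{[1]}),
\end{equation}
where $L_0=L(p-1,p-2)$, $L_1=L(p-2,0)$ and $L_2=L(0,p-1)$. The thirteen layers of $V\otimes\St_2$ are the columns below, where the entries are the values of $i$.
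\[
\setlength{\arraycolsep}{3pt}
\begin{array}{l|rrrrrrrrrrrrr}
\text{degree}&-6&-5&-4&-3&-2&-1&0&1&2&3&4&5&6\\ \hline
L_0\otimes\St_1^{[1]}&\bullet&&&&&&\bullet&&&&&&\bullet\\
L_1\otimes(P^i)^{*[1]}&&-2&-1&0&1&2&&-2&-1&0&1&2&\\
L_2\otimes(P^i)^{[1]}&&&&&-2&-1&0&1&2&&&&
\end{array}
\]
Thus the length doubles with each digit, whereas for quantum $\SL_3$ it never exceeds $7$.

We prove the uniqueness statement first. The ingredients are translation functors, Donkin's description of the blocks \cite{Don80} and Jantzen's sum formula. As in \cite{Rou}, we view gradings as cocharacters of an automorphism group. We then find the obstructions to positivity and to balancing. The last section proves Theorem~\ref{C}, using the structure of the projective $G_1$-modules \cite{BDM}. We leave open Theorem~\ref{B} in types $B_2$ and $G_2$, and the analogue of Theorem~\ref{C} for other groups.

\section{Algebraic groups in positive characteristic}

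From now on $G$ has rank at least two, so $p$ is odd. Modules are finite-dimensional. We follow \cite{Jan}, writing $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$, $T(\lambda)$ for the simple, Weyl, dual Weyl and indecomposable tilting modules, and $M^{[1]}$ for the Frobenius twist. If $\lambda-\mu$ lies in the root lattice of a Levi subgroup, then $[\Delta(\lambda):L(\mu)]$ and $(T(\lambda):\Delta(\mu))$ can be computed in that subgroup \cite[II.5.21]{Jan}, \cite[\S1]{Don93}.

Let $C$ be the bottom alcove. For a dominant alcove $A$, let $\ell(A)$ be the number of reflecting hyperplanes separating $A$ from $C$. We index the modules of $\cC$ by dominant alcoves. The affine Weyl group is generated by the reflections $s$ in the walls of $C$, and $s_0$ is the one outside the finite Weyl group $W$. The alcove across the $s$-wall of $A$ is $As$. We call $(A,s)$ an \emph{ascent} if $A$ and $As$ are dominant and $\ell(As)=\ell(A)+1$.

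Let $\on_s:\cC\to\cC^s$ and $\out_s:\cC^s\to\cC$ be the translation functors onto and out of the $s$-wall. They are exact and biadjoint. Put $\theta_s=\out_s\on_s$. We use the following facts \cite[II.6.20, II.7.11--7.19, E.11]{Jan}.

\begin{enumerate}[label=(T\arabic*)]
\item If $As$ is not dominant then $\on_s\Delta(A)=0$. We have $\on_sL(A)\neq0$ exactly when $(A,s)$ is an ascent. In that case $\on_s\Delta(A)\iso\on_s\Delta(As)$ is a Weyl module with head $\on_sL(A)$. Every Weyl module of $\cC^s$ arises in this way.
\item For an ascent $(A,s)$, the module $\Theta_{A,s}=\theta_s\Delta(A)$ has simple head $L(A)$, and there is a nonsplit exact sequence
\[
0\to\Delta(As)\to\Theta_{A,s}\to\Delta(A)\to0.
\]
The tilting module $T(As)$ lies in the image of $\out_s$.
\item $\Ext^i(\Delta(A),\Delta(B))=0$ unless $\ell(A)<\ell(B)$, or $A=B$ and $i=0$.
\item The category $\cC^s$ is a single block.
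\end{enumerate}
The last fact is Donkin's theorem \cite{Don80}, \cite[II.7.2]{Jan}. It applies because a weight $\mu$ lying on just one wall has $\mu+\rho$ not divisible by $p$, the rank being at least two.

Fix an ascent $(A,s)$ and put $N=\on_s\Delta(A)$. By adjunction we have $\Ext^\bullet(\Theta_{A,s},\Delta(As))=\Ext^\bullet(N,N)=k$. So by (T2) the space $\Ext^i(\Delta(A),\Delta(As))$ is one-dimensional for $i=0,1$ and zero otherwise. Let $\varphi_{A,s}:\Delta(A)\to\Delta(As)$ be a nonzero map. Its image has head $L(A)$, so $\on_s\varphi_{A,s}$ is nonzero, hence an isomorphism. The cone $K_{A,s}$ of $\varphi_{A,s}$ in the derived category is therefore killed by $\on_s$. For two ascents of the same type, adjunction gives
\begin{equation}\label{eq:orth}
\Ext^\bullet(\Theta_{A,s},K_{B,s})=0=\Ext^\bullet(K_{A,s},\Theta_{B,s}).
\end{equation}
Since $\Ext^1(N,N)=0$ we have $\on_s\Theta_{A,s}\iso N\oplus N$. So $\End(\Theta_{A,s})$ is two-dimensional. It is spanned by the identity and the square-zero map
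\[
\gamma_{A,s}:\Theta_{A,s}\twoheadrightarrow\Delta(A)\xrightarrow{\varphi_{A,s}}\Delta(As)\hookrightarrow\Theta_{A,s}.
\]

\section{Gradings}\label{sec:gradings}

\subsection*{Notation}

Let $\cC_n$ be the Serre subcategory of $\cC$ generated by the $L(A)$ with $\ell(A)\leq n$. It is the module category of a basic quasi-hereditary algebra $\Lambda_n$, with primitive idempotents $e_A$, and its $\Ext$ groups agree with those of $\cC$ \cite[Chapter II.A]{Jan}.

\begin{defn}
A \emph{grading} of $\Lambda_n$ is a $\ZZ$-grading in which every $e_A$ has degree $0$. It is \emph{positive} if it has no negative part and its degree $0$ part is semisimple. We \emph{shift} a grading by adding $c(A)-c(B)$ to all degrees in $e_A\Lambda_ne_B$, for some integers $c(A)$. Two gradings are \emph{equivalent} if they differ by a shift and an automorphism fixing every $e_A$.

A grading of $\cC$ is a family of gradings of the $\Lambda_n$ compatible with the surjections $\Lambda_{n+1}\to\Lambda_n$. Positivity and equivalence are required for each $n$.
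\end{defn}

Given a grading of $\Lambda_n$, the projective modules and the Weyl modules have graded lifts. Let $(A,s)$ be an ascent with $\ell(As)\leq n$. The one-dimensional spaces $\Hom$ and $\Ext^1$ from $\Delta(A)$ to $\Delta(As)$ are homogeneous. So $\Theta_{A,s}$ has a graded lift, and $\gamma_{A,s}$ is homogeneous.

\begin{defn}
The \emph{wall degree} $\kappa(A,s)$ is the degree of $\gamma_{A,s}$. Equivalently, it is the difference between the degrees of $\Hom(\Delta(A),\Delta(As))$ and $\Ext^1(\Delta(A),\Delta(As))$.
\end{defn}

Equivalent gradings have the same wall degrees. We will show that all wall degrees are equal, and that they determine the grading. We do not know in advance that the functors $\theta_s$ have graded lifts, and we never assume it.

\subsection*{Wall degrees}

Let $z_s$ be the composite of the adjunction maps $\mathrm{id}\to\theta_s\to\mathrm{id}$. It is a natural endomorphism of the identity functor, so it defines a central element of each $\Lambda_n$.

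\begin{lem}\label{lem:z}
For each ascent $(A,s)$, the element $z_s$ acts on $\Theta_{A,s}$ as a nonzero multiple of $\gamma_{A,s}$, and its action on $\theta_sL(A)$ is nonzero.
\end{lem}

\begin{proof}
Write $\Theta=\Theta_{A,s}=\out_sN$. Let $\eta:N\to\on_s\Theta$ and $\varepsilon:\on_s\Theta\to N$ be the adjunction maps. For $f\in\End(\Theta)$ put $\tr(f)=\varepsilon\circ\on_s(f)\circ\eta\in\End(N)=k$.

Let $i_1,i_2$ and $q_1,q_2$ be the inclusions and projections for $\on_s\Theta\iso N\oplus N$. The two adjunctions turn them into elements $x_j,y_j\in\End(\Theta)$, with $i_j=\on_s(x_j)\eta$ and $q_j=\varepsilon\,\on_s(y_j)$. Inserting $1=i_1q_1+i_2q_2$ into the definition of $z_s$ shows that it acts on $\Theta$ as $x_1y_1+x_2y_2$. Now $\tr(y_jx_j)=q_ji_j=1$ and $\End(\Theta)$ is commutative. Hence $\tr(z_s)=2\neq0$, and $z_s$ is nonzero on $\Theta$. It vanishes on the composition factor $L(As)$, so it is a multiple of $\gamma_{A,s}$.

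The image of $\gamma_{A,s}$ has head $L(A)$. The kernel $\theta_s\rad\Delta(A)$ of $\Theta\to\theta_sL(A)$ has no factor $L(A)$, since $\on_s$ takes it to a module of character $2\ch\rad N$. So $z_s$ is nonzero on the quotient.
\end{proof}

\begin{prop}\label{prop:const}
Any two given ascents have the same wall degree in every grading of $\Lambda_n$, provided $n$ is large enough.
\end{prop}

\begin{proof}
First consider ascents $(A,s)$ and $(B,s)$ such that $L(A)$ is a composition factor of $\Delta(B)$. Write $z_s=\sum_jz_{s,j}$ as a sum of homogeneous elements. These are central. By Lemma~\ref{lem:z}, $z_{s,j}$ acts as zero on $\Theta_{A,s}$ unless $j=\kappa(A,s)$, and similarly for $B$. The module $\theta_sL(A)$ is a subquotient of both $\Theta_{A,s}$ and $\Theta_{B,s}$, and $z_s$ is nonzero on it. Hence $\kappa(A,s)=\kappa(B,s)$.

By (T1) and (T4), any two ascents of type $s$ are joined by a finite chain of such pairs. It remains to compare different types.

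Let $s_0=t_0,t_1,\dots,t_m$ be a shortest path in the affine Coxeter graph. Then $t_i$ and $t_j$ commute exactly when $|i-j|\neq1$. Put $B_j=Ct_0\cdots t_{j-1}$ for $0\leq j\leq m+1$. This alcove is dominant of length $j$. On the other hand $B_{j-1}t_j$ is not dominant for $1\leq j\leq m$, since $t_j\in W$ can be moved to the front of the word.

We claim that $\rad\Delta(B_j)\iso L(B_{j-1})$ for $j\geq1$. The alcove $B_j$ has $s_0\cdot(-\rho)$ as a vertex. So each hyperplane $\langle\lambda+\rho,\alpha^\vee\rangle=cp$ separating it from $C$ has $c\leq2$, and all coefficients in the sum formula \cite[II.8.19]{Jan} are $1$. Reflection in the $i$th such hyperplane deletes $t_i$ from the word, which leaves $(t_{i+1}\cdots t_{j-1})t_0\cdots t_{i-1}$. The terms of the Jantzen filtration of $\Delta(B_j)$ below the top therefore have total character
\[
\sum_{i<j}(-1)^{j-1-i}\ch\Delta(B_i).
\]
By induction this is $\ch L(B_{j-1})$, which proves the claim.

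Now fix $1\leq j\leq m$, and put $s=t_j$, $\Theta'=\Theta_{B_{j-1},t_{j-1}}$ and $\Theta''=\Theta_{B_j,s}$. As $\on_s\Delta(B_{j-1})=0$, we have $\on_s\Theta'\iso\on_s\Delta(B_j)$. By adjunction $\Hom(\Theta',\Theta'')$ and $\Hom(\Theta'',\Theta')$ are one-dimensional. Let $f$ span the first. The second is spanned by $g:\Theta''\twoheadrightarrow\Delta(B_j)\hookrightarrow\Theta'$. Both maps are homogeneous.

The image of $f$ has head $L(B_{j-1})$. By the claim this is not a composition factor of $\ker g=\Delta(B_{j+1})$, so $gf\neq0$. Also $\on_sf\neq0$ by adjunction, and $\on_sg$ is surjective, so $fg\neq0$. Neither composite is invertible, so each is a nonzero multiple of the corresponding $\gamma$. Thus
\[
\kappa(B_{j-1},t_{j-1})=\deg f+\deg g=\kappa(B_j,t_j).
\]
The Coxeter graph is connected, so this finishes the proof.
\end{proof}

For a grading $\chi$ of $\cC$ we write $\kappa(\chi)$ for the common value of the wall degrees.

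\begin{rem}
For $\SL_2$ the categories $\cC^s$ split into infinitely many blocks. This is what leaves room for the gradings of \cite{MT}.
\end{rem}

\subsection*{Proof of uniqueness}

\begin{prop}\label{prop:zero}
A grading of $\Lambda_n$ with all wall degrees zero is a shift of the trivial grading.
\end{prop}

\begin{proof}
For bounded complexes of graded modules, let $\mathcal X(M,M')$ be the part of $\Ext^\bullet(M,M')$ of nonzero internal degree. It is finite-dimensional, because $\Lambda_n$ has finite global dimension, and it is graded by cohomological degree. We construct graded lifts of the Weyl modules such that $\mathcal X(\Delta(A),\Delta(B'))=0$ for all $A$ and $B'$, by induction on $l=\ell(B')$.

For $l=0$ any lift works. Otherwise write $B'=Bs$ for an ascent $(B,s)$, and choose the lift of $\Delta(B')$ for which $\varphi_{B,s}$ has degree $0$. Since $\kappa(B,s)=0$, the extension $\Theta_{B,s}$ has degree $0$ as well. By (T3) we need only consider $A$ with $\ell(A)<l$. There are four cases.

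If $As=B'$, then $A=B$ and there is nothing more to prove.

If $As$ is not dominant, then $\Ext^\bullet(\Delta(A),\Theta_{B,s})=0$. So $\mathcal X(\Delta(A),\Delta(B'))$ is a cohomological shift of $\mathcal X(\Delta(A),\Delta(B))=0$.

Suppose $As\neq B'$ is dominant of length $l$. Then $\Ext^\bullet(\Delta(As),K_{B,s})=0$ by (T3), so $\Ext^\bullet(\Delta(A),K_{B,s})=0$ by \eqref{eq:orth}. Hence $\mathcal X(\Delta(A),\Delta(B'))\iso\mathcal X(\Delta(A),\Delta(B))=0$.

Finally, suppose $As$ is dominant of length less than $l$. We treat $A$ and $As$ together, so we may assume that $(A,s)$ is an ascent. By induction, $\varphi_{A,s}$ and the extension $\Theta_{A,s}$ have degree $0$, and
\[
\mathcal X(\Theta_{A,s},\Delta(B))=0=\mathcal X(K_{A,s},\Delta(B)).
\]
By \eqref{eq:orth} both equalities remain true with $B'$ in place of $B$. The first then says that $\mathcal X(\Delta(A),\Delta(B'))$ and $\mathcal X(\Delta(As),\Delta(B'))$ are isomorphic after a cohomological shift by one. The second says that they are isomorphic without a shift. A finite-dimensional graded space isomorphic to its own shift is zero, so both vanish. This completes the induction.

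The graded projective cover $P(A)$ of our lift of $\Delta(A)$ is filtered by shifted lifts. Lifts with different shifts have no extensions between them, and $P(A)$ is indecomposable, so all these shifts are zero. Hence $\mathcal X(P(A),P(B))=0$ for all $A$ and $B$. After the corresponding shift, $\Lambda_n$ is concentrated in degree $0$.
\end{proof}

\begin{thm}\label{thm:unique}
If gradings $\chi,\chi'$ of $\cC$ satisfy $a\kappa(\chi)=b\kappa(\chi')$, then $a\chi$ and $b\chi'$ are equivalent.
\end{thm}

\begin{proof}
The automorphisms of $\Lambda_n$ fixing every $e_A$ form a linear algebraic group, whose cocharacters are the gradings. Maximal tori are conjugate, so after replacing $\chi'$ by an equivalent grading of $\Lambda_n$ we may assume that $\chi$ and $\chi'$ commute. They then define a $\ZZ^2$-grading, for which every $\gamma_{A,s}$ is homogeneous. So $a\chi-b\chi'$ is a grading of $\Lambda_n$ with all wall degrees zero, and Proposition~\ref{prop:zero} applies.
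\end{proof}

\section{Obstructions to balancing}

The following definition keeps only the numerical content of a balanced filtration.

\begin{defn}
A \emph{balancing system} on a block consists of descending filtrations by submodules on each $\Delta(\lambda)$ and each $\nabla(\lambda)$, with two properties.
\begin{enumerate}[label=(\roman*)]
\item In both modules $L(\lambda)$ has degree $0$. The other composition factors have positive degree in $\Delta(\lambda)$ and negative degree in $\nabla(\lambda)$.
\item The Weyl factors and the dual Weyl factors of each $T(\lambda)$ can be assigned shifts, with $\Delta(\lambda)$ and $\nabla(\lambda)$ unshifted, so that the two resulting graded characters of $T(\lambda)$ agree.
\end{enumerate}
\end{defn}

Balanced semisimple filtrations give a balancing system, if we filter $\nabla(\lambda)$ dually to $\Delta(\lambda)$. A positive grading of $\Lambda_n$ gives one on $\cC_n$, since the tilting modules have graded lifts with graded Weyl and dual Weyl filtrations \cite{Zhu}.

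Fix a balancing system. When $\mu\neq\lambda$ and $[\Delta(\lambda):L(\mu)]=1$, let $d(\lambda,\mu)$ be the degree of $L(\mu)$ in $\Delta(\lambda)$, and let $-d'(\lambda,\mu)$ be its degree in $\nabla(\lambda)$. Put $\delta=d+d'$.

Suppose that $L(\mu)$ occurs exactly twice in $T(\lambda)$, once in $\Delta(\lambda)$ and once as the head of a factor $\Delta(\mu)$. Its two degrees must be $d(\lambda,\mu)$ and $-d'(\lambda,\mu)$. Hence
\begin{equation}\label{eq:shift}
\Delta(\mu)\text{ has shift }-d'(\lambda,\mu),\qquad\nabla(\mu)\text{ has shift }d(\lambda,\mu).
\end{equation}

\subsection*{Strings}

Fix a simple root $\alpha$. Let $\lambda$ be a dominant weight with $\langle\lambda+\rho,\alpha^\vee\rangle=pa+c$, where $1\leq a\leq p$ and $0<c<p$. Put $\lambda^\downarrow=\lambda-c\alpha$. For $a\geq2$ we then have $\lambda^{\downarrow\downarrow}=\lambda-p\alpha$.

Among the weights $\lambda-i\alpha$, the theory of $\SL_2$ gives the following, with all multiplicities equal to one. The Weyl factors of $T(\lambda)$ are $\lambda$ and $\lambda^\downarrow$. The composition factors of $\Delta(\lambda)$ are $\lambda$ and $\lambda^\downarrow$ if $a<p$, and $\lambda,\lambda^\downarrow,\lambda^{\downarrow\downarrow}$ if $a=p$. Write $\delta_\alpha(\lambda)=\delta(\lambda,\lambda^\downarrow)$.

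\begin{lem}\label{lem:string}
We have $\delta_\alpha(\lambda)=\delta_\alpha(\lambda-p\alpha)$ if $3\leq a<p$, and $\delta_\alpha(\lambda)>\delta_\alpha(\lambda-p\alpha)$ if $a=p$.
\end{lem}

\begin{proof}
Let $d_1,d_1'$ be the degrees for the pair $(\lambda,\lambda^\downarrow)$, and $d_2,d_2'$ those for $(\lambda^\downarrow,\lambda^{\downarrow\downarrow})$. We use \eqref{eq:shift} to locate $L(\lambda^{\downarrow\downarrow})$ in $T(\lambda)$.

If $2\leq a<p$ it occurs once, so $d_2-d_1'=d_1-d_2'$. That is, $\delta_\alpha(\lambda)=\delta_\alpha(\lambda^\downarrow)$.

If $a=p$ it occurs twice. With $u,u'>0$ the degrees for $(\lambda,\lambda^{\downarrow\downarrow})$, we get $\{u,\,d_2-d_1'\}=\{-u',\,d_1-d_2'\}$. Thus $u=d_1-d_2'$ and $u'=d_1'-d_2$, so $\delta_\alpha(\lambda)=\delta_\alpha(\lambda^\downarrow)+u+u'$.

In both cases of the lemma, the first computation also applies to $\lambda^\downarrow$.
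\end{proof}

\begin{thm}\label{thm:notpos}
For $n$ large, $\Lambda_n$ has no positive grading.
\end{thm}

\begin{proof}
Take a positive grading and an ascent $(A,s)$. The canonical map $\Delta(As)\to\nabla(As)$ extends to a map of degree $0$ on $\Theta_{A,s}$, whose image has head $L(A)$. So the two factors $L(A)$ of $\Theta_{A,s}$ have degrees $-d'(As,A)$ and $d(As,A)$. The map $\gamma_{A,s}$ carries the first to the second, so $\kappa(A,s)=\delta(As,A)$.

Choose an ascent whose wall lies in the hyperplane $\langle\lambda+\rho,\alpha^\vee\rangle=p^2$, and let $\lambda$ be the weight of the block in its upper alcove. Its translate by $-p\alpha$ is another ascent. The two wall degrees are $\delta_\alpha(\lambda)$ and $\delta_\alpha(\lambda-p\alpha)$. They are equal by Proposition~\ref{prop:const} and unequal by Lemma~\ref{lem:string}.
\end{proof}

Together with Theorem~\ref{thm:unique}, this proves Theorem~\ref{A}.

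\begin{cor}
Let $p$ be odd and $m\geq3$. For all large $d$, no algebra Morita equivalent to the Schur algebra $S(m,d)$ has a positive grading.
\end{cor}

\begin{proof}
Positive gradings pass to the basic algebra, to idempotent truncations and to quotients by idempotent ideals. So we may take $m=3$. Let $\sigma\in\{0,\omega_1,\omega_2\}$ have degree $d$ modulo $3$. Since $L(\sigma)$ has no self-extensions over $G_1$ \cite[II.12.9]{Jan}, the functor $M\mapsto L(\sigma)\otimes M^{[1]}$ identifies $\cC_n$ for $\SL_3$ with a Serre subcategory of $S(3,d)$-modules once $d$ is large. Now apply Theorem~\ref{thm:notpos}.
\end{proof}

\subsection*{Hexagons}

Suppose that two simple roots $\alpha,\beta$ span a subsystem of type $A_2$. Let $a$ be a weight with all simple coordinates positive, and write $a_\alpha=\langle a,\alpha^\vee\rangle$ and $a_\beta=\langle a,\beta^\vee\rangle$. For $w\in\langle s_\alpha,s_\beta\rangle$ put
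\[
\lambda_w=pa+w\rho-\rho.
\]
These six dominant weights lie in a regular block, in the six alcoves around a facet of codimension two. By linkage for the Levi subgroup, no other weight between them contributes to the multiplicities below. The covering pairs in this hexagon are six pairs of adjacent alcoves, together with
\[
(\lambda_{s_\beta},\lambda_{s_\alpha s_\beta})\qquad\text{and}\qquad(\lambda_{s_\alpha},\lambda_{s_\beta s_\alpha}).
\]
The last two have the form $(\lambda,\lambda^\downarrow)$, for $\alpha$ and $\beta$ respectively. So for every covering pair $y>x$ we have $[\Delta(y):L(x)]=(T(y):\Delta(x))=1$ and $\Hom(\Delta(x),\Delta(y))\neq0$.

\begin{lem}\label{lem:hex}
In any balancing system, $\delta_\alpha(\lambda_{s_\beta})=\delta_\beta(\lambda_{s_\alpha})$.
\end{lem}

\begin{proof}
Let $y>x$ be alcoves of the hexagon with $\ell(y)-\ell(x)=2$. There is a simple reflection $s$ such that $(x,s)$ and $(ys,s)$ are ascents, and the two intermediate alcoves are $m_1=xs$ and $m_2=ys$. By (T1) and (T2),
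\[
[\Delta(y):L(x)]=[\Delta(m_2):L(x)]=1,\qquad (T(y):\Delta(x))=(T(y):\Delta(m_1))=1.
\]

By adjunction, no nonzero submodule of $\Delta(y)\subset\Theta_{ys,s}$ is killed by $\on_s$. So a nonzero map $\Delta(m_i)\to\Delta(y)$ remains nonzero after applying $\on_s$. For $i=1$ its source then has head $\on_sL(x)$, and for $i=2$ it becomes an isomorphism. In both cases the image contains the factor $L(x)$. Since $L(m_i)$ occurs only once in $\Delta(y)$, every submodule with this factor contains that image. Hence $d(y,x)\geq d(y,m_i)$, and dually $d'(y,x)\geq d'(y,m_i)$.

By \eqref{eq:shift}, the four degrees of $L(x)$ in $T(y)$ have the two descriptions
\begin{align*}
&d(y,x),\quad d(m_1,x)-d'(y,m_1),\quad d(m_2,x)-d'(y,m_2),\quad e;\\
&-d'(y,x),\quad d(y,m_1)-d'(m_1,x),\quad d(y,m_2)-d'(m_2,x),\quad e',
\end{align*}
where $e$ and $e'$ are the shifts of $\Delta(x)$ and $\nabla(x)$. The inequalities above force $e'=d(y,x)$ and $e=-d'(y,x)$. Comparing the sums of the remaining terms gives
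\[
\delta(y,m_1)+\delta(y,m_2)=\delta(m_1,x)+\delta(m_2,x).
\]

Let $u_1,u_2,u_3,u_4$ be the values of $\delta$ on the pairs indexed by $(s_\alpha,s_\alpha s_\beta)$, $(s_\beta,s_\alpha s_\beta)$, $(s_\alpha,s_\beta s_\alpha)$ and $(s_\beta,s_\beta s_\alpha)$. The two intervals starting at the top give $u_1+u_2=u_3+u_4$. The two ending at the bottom give $u_1+u_3=u_2+u_4$. Hence $u_2=u_3$.
\end{proof}

\begin{thm}
If $p\geq5$ and $G$ has a Levi subgroup of type $A_2$, then $\cC$ has no balancing system. In particular, Theorem~\ref{B} holds.
\end{thm}

\begin{proof}
By translation, a balancing system on $\cC$ gives one on every regular block. Let $D(a)$ be the common value in Lemma~\ref{lem:hex}. By Lemma~\ref{lem:string} we have $D(a)=D(a-\alpha)$ for $3\leq a_\alpha<p$, and $D(a)>D(a-\alpha)$ for $a_\alpha=p$. The same holds for $\beta$.

Choose $a$ with $(a_\alpha,a_\beta)=(p,1)$ and its other coordinates large. The weights $a+\beta$, $a+\beta-\alpha$ and $a-\alpha$ have coordinates $(p-1,3)$, $(p-3,4)$ and $(p-2,2)$. Therefore
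\[
D(a)=D(a+\beta)=D(a+\beta-\alpha)=D(a-\alpha)<D(a),
\]
which is absurd.
\end{proof}

\section{Balanced Loewy series for $\SL_3$}

\subsection*{Notation}

Now let $G=\SL_3$ and $p\geq5$. We write $\ell\ell$ for Loewy length. A block of $G_1$ is labelled by the multiset $\mathbf a$ of the three entries of $\lambda+\rho$ modulo $p$, up to a simultaneous shift. Let $n(\mathbf a)\in\{3,2,0\}$ be the number of pairs of unequal entries.

For restricted $\lambda$, the projective cover of $L(\lambda)$ over $G_1$ is the tilting module $Q(\lambda)=T(2(p-1)\rho+w_0\lambda)$. The structure of these modules is given in \cite[Theorem B]{BDM}, which contains \eqref{eq:P} and the following facts.
\begin{enumerate}[label=(Q\arabic*)]
\item If $\lambda$ lies in the block $\mathbf a$, then $Q(\lambda)$ is rigid of Loewy length $2n(\mathbf a)+1$.
\item Its second layer is a sum of modules $L(\mu)\otimes E^{[1]}$, with $\mu$ restricted and $E\in\{k,V,V^*\}$.
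\end{enumerate}
In every composition factor $L(\mu)\otimes L(\nu)^{[1]}$ of $Q(\lambda)$, the weight $\nu$ lies in the closure of the bottom alcove. So its Loewy series over $G$ and $G_1$ agree, and $\Hom_{G_1}(Q(\mu),Q(\lambda))$ is a semisimple $G$-module.

Put $\mathbf Q=\bigoplus_\lambda Q(\lambda)$, and let $J$ be the radical of $\End_{G_1}(\mathbf Q)$. Choose a $G$-stable complement $Y$ to $J^2$ in $J$. It generates $J$, and by (Q2) its untwisted summands are $k$, $V$ and $V^*$.

For a $G_r$-module $M$ put $\widehat M=\Hom_{G_1}(\mathbf Q,M)$. This is a module for $\End_{G_1}(\mathbf Q)$ and for $G_r/G_1\iso G_{r-1}$. Submodules of $M$ correspond to subspaces of $\widehat M$ stable under both actions. The module $M$ is semisimple exactly when $\widehat MJ=0$ and $\widehat M$ is semisimple over $G_{r-1}$.

Every projective $G_r$-module is a sum of modules $Q(\lambda)\otimes U^{[1]}$ with $U$ projective over $G_{r-1}$ \cite[II.11.15]{Jan}. For a projective $M$ in the $G_1$-block $\mathbf a$, put
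\[
M_j=\rad_{G_1}^{\,j+n(\mathbf a)}M,
\]
reading negative powers as $M$, and extend this to sums of blocks. Each $\widehat{M_j}$ is projective over $G_{r-1}$.

\begin{defn}
Let $c_r=2^r-1$. We define a descending filtration $F_r$ on projective $G_r$-modules by recursion. For $r=0$, put $F_0^iM=M$ if $i\leq0$ and $F_0^iM=0$ otherwise. For $r\geq1$, put
\[
\widehat{F_r^iM}=\sum_jF_{r-1}^{\,i-jc_r}\bigl(\widehat{M_j}\bigr).
\]
\end{defn}

\subsection*{The filtration}

\begin{prop}\label{prop:F}
Let $M$ be a projective $G_r$-module.
\begin{enumerate}[label=\upshape(\alph*)]
\item The $F_r^iM$ are submodules, the layers $\gr^iM$ are semisimple, and every homomorphism of projective modules preserves $F_r$.
\item We have $\gr^iM\iso\gr^{-i}M$, and $F_r^iM=M$ for $i=-3(c_1+\dots+c_r)$.
\item For $E=V$ or $V^*$ we have $E\otimes F_r^iM\subset F_r^{\,i-2c_r}(E\otimes M)$.
\end{enumerate}
\end{prop}

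\begin{proof}
The case $r=0$ is clear. Assume the result for $r-1$, and write $F=F_r$ and $c=c_r=2c_{r-1}+1$.

(a) Homomorphisms preserve the $M_j$, and hence preserve $F$ by induction. The same applies to the $G$-invariant idempotents of $\End_{G_1}(\mathbf Q)$. The action map $\widehat{M_j}\otimes Y\to\widehat{M_{j+1}}$ is a homomorphism of projective $G_{r-1}$-modules. By (c) for $r-1$ it lowers the index of $F_{r-1}$ by at most $c-1$. It raises $j$ by one, so $Y$ maps $\widehat{F^iM}$ into $\widehat{F^{i+1}M}$. Therefore so does $J$. By induction, so does the radical of the distribution algebra of $G_{r-1}$. This proves (a).

(b) Projective $G_{r-1}$-modules are injective, so the filtration by the $\widehat{M_j}$ splits, compatibly with the idempotents. Hence
\begin{equation}\label{eq:layers}
\widehat{\gr^iM}\iso\bigoplus_j\gr^{\,i-jc}\bigl(\widehat{M_j}/\widehat{M_{j+1}}\bigr).
\end{equation}
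The modules $Q(\lambda)$ are rigid and contravariantly self-dual, so the quotients for $j$ and $-j$ are isomorphic. Symmetry follows by induction. The second statement follows from $M_{-3}=M$.

(c) On the block $\mathbf a$, the functor $V\otimes-$ is a sum of translation functors, one for each distinct entry of $\mathbf a$, which raises that entry by one. They land in different blocks, since $p\neq3$. Their adjoints lower an entry and come from $V^*\otimes-$.

Consider first a raising or lowering functor $\Phi$ from $\mathbf a$ to $\mathbf b$ which moves an entry that is not repeated in $\mathbf a$. This is a translation to a facet in the closure of the original one. Put $d=n(\mathbf a)-n(\mathbf b)\in\{0,1,2\}$, and let $\Phi'$ be the adjoint of $\Phi$.

By \cite[II.7.15]{Jan}, $\Phi$ sends each restricted simple module to a restricted simple module or to zero. So $\Phi'\mathbf Q$ is a $G_1$-projective tilting module whose $G_1$-head is multiplicity-free. Any $G_1$-projective tilting module is a sum of modules $Q(\lambda)\otimes T(\nu)^{[1]}$ \cite[E.8, E.9]{Jan}, so $\Phi'\mathbf Q$ is a $G$-summand of $\mathbf Q$. Thus $\widehat{\Phi N}\iso\widehat Ne$ naturally in the $G_r$-module $N$, for a $G$-invariant idempotent $e$.

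Next, for $M$ in the block $\mathbf a$ we have
\[
(\Phi M)_{j+d}\subset\Phi(M_j)\subset(\Phi M)_{j-d}.
\]
The first inclusion holds because $\Phi$ is exact and preserves $G_1$-semisimplicity. For the second, $\Phi(M_j)$ has $G_1$-Loewy length at most $n(\mathbf a)+1-j$, so it lies in that term of the socle series of $\Phi M$. By (Q1) this term is $(\Phi M)_{j-d}$. Substituting into the definition of $F$ gives
\begin{equation}\label{eq:sandwich}
F^{i+dc}(\Phi M)\subset\Phi(F^iM)\subset F^{i-dc}(\Phi M).
\end{equation}

For projective $N$ in the block $\mathbf b$, the unit $N\to\Phi\Phi'N$ sends $F^iN$ into $F^i(\Phi\Phi'N)$. By \eqref{eq:sandwich} this lies in $\Phi(F^{i-dc}\Phi'N)$. By adjunction, $\Phi'(F^iN)\subset F^{i-dc}(\Phi'N)$. So $\Phi$ and $\Phi'$ both lower the index by at most $dc$.

The only summand of $V\otimes-$ not of the form $\Phi$ or $\Phi'$ is the functor $\Psi$ from $\mathbf a=\{x,x,x+1\}$ to $\mathbf b=\{x,x+1,x+1\}$. Put $\mathbf a'=\{x,x,x+2\}$, and consider the component of $V^*\otimes V\otimes-$ from $\mathbf a'$ to $\mathbf b$. It must raise $x$ and lower $x+2$. If we raise first, we pass through $\{x,x+1,x+2\}$, using two functors with $d=1$. If we lower first, we get the translation equivalence from $\mathbf a'$ to $\mathbf a$, which has $d=0$, followed by $\Psi$. The two composites are isomorphic because $V^*\otimes V\iso V\otimes V^*$. Hence $\Psi$ lowers the index by at most $2c$. The argument for $V^*$ is the same.
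\end{proof}

Formula \eqref{eq:layers} computes all the layers recursively, starting from those of the $Q(\lambda)$.

\subsection*{Proof of Theorem~\ref{C}}

By Proposition~\ref{prop:F}, the number of layers is at most $6(c_1+\dots+c_r)+1<12\cdot2^r$.

Put $T_r=V\otimes\St_r$ and $l_r=\ell\ell_{G_r}(T_r)$, so that $l_0=1$. The filtration of $\St_r$ is concentrated in degree $0$. By (b) and (c), the layers of $T_r$ lie in degrees $-2c_r,\dots,2c_r$. Hence $l_r\leq4c_r+1=2^{r+2}-3$. It remains to prove the opposite inequality, which follows if $l_r\geq2l_{r-1}+3$.

Write $T_r=P\otimes S$ with $S=\St_{r-1}^{[1]}$. This is the projective cover and the injective hull of the simple $G_r$-module $L=L_0\otimes S$. By \eqref{eq:P}, $L$ occurs three times in $T_r$, so $\End_{G_r}(T_r)$ has dimension $3$. So does $\End_G(P)$, since $P$ has three distinct Weyl factors. Thus the two algebras coincide. They are local with simple socle, so they have the form $k[y]/(y^3)$.

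The module $yP$ has simple head and socle $L_0$, and it is not simple, since $y^2\neq0$. By \eqref{eq:P}, it therefore has $L_1\otimes V^{*[1]}$ as a factor between its head and its socle. So $yT_r=yP\otimes S$ has simple head and socle $L$, and between them it has the subquotient $L_1\otimes(T_{r-1}^*)^{[1]}$. Hence
\[
\ell\ell_{G_r}(yT_r)\geq l_{r-1}+2.
\]

We claim that $yT_r\subset\rad^{\,m}T_r$ for $m=l_{r-1}+1$. If not, the image of $yT_r$ in $T_r/\rad^{\,m}T_r$ maps onto $L\subset T_r$. By injectivity this map extends to an endomorphism $f$ of $T_r$ which kills $\rad^{\,m}T_r$ and satisfies $fy\neq0$. Then $f$ is a unit or a unit times $y$. So its image has Loewy length at least $m+1$, a contradiction.

It follows that $0\neq y^2T_r\subset\rad^{\,2m}T_r$. Hence $l_r\geq2m+1=2l_{r-1}+3$, as required. \qed

\begin{cor}
For $\SL_3$ and fixed $p\geq5$, the largest Loewy length of a tilting module $T(a,b)$ with $a+b\leq n$ lies between two positive constant multiples of $n^{\log_p2}$.
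\end{cor}

\begin{proof}
If $a+b<p^r$, the divided powers of root vectors of order at least $p^r$ act as zero on $T(a,b)$. So its $G$-submodules and $G_r$-submodules coincide, and its Loewy length is less than $12\cdot2^r$. On the other hand $T_r=T(p^r,p^r-1)$ has Loewy length at least $2^{r+2}-3$ over $G$, because simple $G$-modules are semisimple over $G_r$.
\end{proof}

\end{document}
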